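\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cyc}{\sum_{\text{cyc}}}
\allowdisplaybreaks

\title{Classification of quasi-linear Poisson and operator algebras\\
with any number of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the quasi-linear Poisson algebras, in which each of the $N$
generators, taken as the Hamiltonian, evolves the others linearly.
This solves for all $N$ a problem posed by Vinet and Zhedanov, who treated
$N\le3$. Every such algebra is assembled from a graded Lie algebra and a
diagram, which consists of chains and rings of blocks from an explicit list.
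The block of Askey-Wilson type is the only source of frequencies that are not
affine in the Hamiltonian. The same data classify the PBW deformations of
quantum affine space whenever the group generated by the commutation
parameters does not contain $-1$. The list of blocks also carries over if
this group has no element of order $3$ or $5$.
\end{abstract}

\section{Introduction}

The Heisenberg equations of motion can be integrated in closed form in two
familiar situations. In the first, the dynamical variables span a {\em Lie
algebra\/} containing the Hamiltonian, and the equations are linear with
constant coefficients. In the second, the equations are still linear, but the
coefficients are functions of the Hamiltonian. These are conserved, so the
solution is again a matrix exponential. The {\em Askey-Wilson algebra\/}
\cite{Zh} is of the second kind, and so are the closure relations of solvable
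quantum mechanics \cite{OS}.

Vinet and Zhedanov \cite{VZ} introduced a class covering both situations.
A Poisson algebra with generators $x_1,\ldots,x_N$ is {\em quasi-linear\/} if
\begin{equation}
  \{x_i,x_k\}=\sum_{s\neq k}F_{iks}(x_k)\,x_s+\Phi_{ik}(x_k)
  \qquad\text{for all } i\neq k,
  \label{QL}
\end{equation}
so that any generator can serve as the Hamiltonian. There is an operator
version with commutators. They treated the Poisson case for $N=2,3$ and posed
the general classification as an open problem \cite[\S1]{VZ}.

The question amounts to finding all the ways of adding linear and constant
terms to the brackets $\{x_i,x_j\}=a_{ij}x_ix_j$, or to the relations
$x_ix_j=q_{ij}x_jx_i$ of quantum affine space. The Poincar\'e-Birkhoff-Witt
(PBW) conditions for such relations go back to Berger \cite{Be}. They were
solved for $N=3$ by Bell and Smith (see \cite{Ro}) and by Bavula \cite{Ba}.
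For larger $N$, several subclasses are understood. These include the colour
Lie algebras \cite{Sch}, the diffusion algebras \cite{IPR,PT}, and the case of
constant terms only, studied by Fish and Jordan \cite{FJ} for operators and in
\cite{EKV} for Poisson brackets.

The closest general results are those of Matviichuk, Pym and Schedler
\cite{MPS1,MPS2} and of Lu and Matviichuk \cite{LM}. They allow deformation
terms of higher degree, but require a nondegeneracy (log symplectic)
condition, and in \cite{LM} linearly independent torus weights. We borrow from
these papers the encoding of deformation terms by the edges of a graph, and
the use of skew-symmetry to show that at most two edges meet at a vertex.
Their theorems do not settle our problem. Here the matrix $a$ may be
degenerate, non-abelian Lie algebras enter, and the torus weights are linearly
dependent already for the Askey-Wilson algebra.

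In this paper we solve the problem for every $N$, with no assumption on $a$ in
the Poisson case. Theorem \ref{T1} gives the general solution of the Jacobi
identity. The generators fall into two classes. Those of the first class span,
together with the constants, a graded Lie algebra. Those of the second are
weight vectors for it, and their mutual brackets are read off from a diagram.
Theorem \ref{T2} determines exactly which diagrams occur. Every Lie algebra
appears for $a=0$, so Lie algebra data must remain as an input of any
classification. The proofs cover the operator case as well, under the
restrictions on roots of unity stated in the abstract.

The plan is as follows. Section two fixes the form of the brackets in
\S\ref{sec:br}, reduces the Jacobi identity in \S\ref{sec:jac} and introduces
the diagrams in \S\ref{sec:arr}. The general solution is stated and proved in
section three. The diagrams are classified in section four, where the two
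kinds of nontrivial blocks are found in \S\ref{sec:linked} and
\S\ref{sec:short} and are glued together in \S\ref{sec:glue}. Section five
gives examples and the frequencies of the Heisenberg solutions. The last
section summarises the construction. The blocks are listed in
Appendix \ref{app:list}, and Appendix \ref{app:op} contains the steps peculiar
to operators.

\section{Quasi-Linear Algebras}

We work over $\mathbb{C}$. The Poisson results hold over $\mathbb{R}$ with the
same proofs.

\subsection{brackets and strategy}
\label{sec:br}

In the Poisson case the $x_i$ are independent variables on a connected domain.
By \eqref{QL} we have $\partial_s\partial_t\{x_i,x_k\}=0$ unless
$k\in\{s,t\}$, and by antisymmetry also unless $i\in\{s,t\}$. Thus
$\partial_i\partial_k$ is the only second derivative that can survive, and all
third derivatives vanish. Putting $x_0\eqdef1$, we obtain the first line of
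\begin{alignat}{2}
  \textit{Poisson}&:\quad&\{x_i,x_j\}&=a_{ij}x_ix_j+m_{ij},
  \label{Pb}\\
  \textit{operator}&:\quad&e^{-a_{ij}}x_ix_j-e^{a_{ij}}x_jx_i&=m_{ij},
  \label{Ob}
\end{alignat}
where
\begin{equation}
  a_{ij}=-a_{ji},\qquad m_{ij}=-m_{ji}=\sum_{t=0}^Nc_{ij}^tx_t,\qquad
  d_{ij}\eqdef c_{ij}^0 .
\end{equation}
The second line is derived in Appendix \ref{app:op} for quasi-linear operator
algebras with a PBW basis; there $q_{ij}=e^{2a_{ij}}$. Conversely, \eqref{Pb}
and \eqref{Ob} are evidently quasi-linear.

Let $K$ be the additive group generated by the $a_{ij}$. It lies in
$\mathbb{C}$ in the Poisson case and in
$\mathbb{C}/2\pi\sqrt{-1}\,\mathbb{Z}$ in the operator case. We assume
throughout that
\begin{equation}
  K\text{ has no element of order }2.
  \label{H2}
\end{equation}
This is automatic in the Poisson case. If the group $G$ generated by the
$q_{ij}$ does not contain $-1$, we can and do choose the $a_{ij}$ so that
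$K\cong G$ (Appendix \ref{app:op}). For $\theta\in K$ we set
\begin{equation}
  [\theta]\eqdef\theta\quad(\textit{Poisson}),\qquad
  [\theta]\eqdef e^{\theta}-e^{-\theta}\quad(\textit{operator}).
\end{equation}
This function is odd and vanishes only at $\theta=0$, and nothing more about
it is needed. We write $a_i\in K^N$ for the $i$-th row of $a$ and $\e_i$ for
the standard basis of $\mathbb{Z}^N$, with $a_0\eqdef0$ and $\e_0\eqdef0$.

The strategy is to treat each non-zero $c_{ij}^t$ as a linear relation among
the rows of $a$. Skew-symmetry makes any two such relations constrain each
other, and most of the Jacobi identity will follow from these constraints.

\subsection{Jacobi identity}
\label{sec:jac}

For distinct $i,j,k$, the Jacobi identity of \eqref{Pb} and the PBW condition
of \eqref{Ob} both read
\begin{equation}
  \cyc\Bigl(\sum_{l=1}^Nc_{ij}^l\bigl([\theta]\,x_l\circ x_k
  +\langle\theta\rangle\,m_{lk}\bigr)-[a_{ik}+a_{jk}]\,d_{ij}\,x_k\Bigr)=0,
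  \qquad\theta=a_{lk}-a_{ik}-a_{jk}.
  \label{Jfull}
\end{equation}
The sum is over the cyclic permutations of $(i,j,k)$. In the Poisson case this
is a direct expansion, with $x_l\circ x_k=x_lx_k$ and
$\langle\theta\rangle=1$. In the operator case $x_l\circ x_k$ is a symmetrised
product and $\langle\theta\rangle=\cosh\theta$; see Appendix \ref{app:op}.

The coefficient of $x_j\circ x_k$ gives
$c_{ij}^j[a_{ik}]=c_{ik}^k[a_{ij}]$. So if $a_i\neq0$, there is a unique
$\tau_i$ with $c_{ij}^j=\tau_i[a_{ij}]$ for all $j$. Taking $x_i+\tau_i$ as
new generators removes these coefficients and leaves the other linear ones
unchanged. From now on the algebra is {\em normalised\/}:
\begin{equation}
  c_{ij}^j\neq0\ \Longrightarrow\ a_i=0.
  \label{norm}
\end{equation}
The remaining quadratic terms of \eqref{Jfull} vanish if and only if
\begin{equation}
  c_{ij}^l\neq0,\ l\ge1\ \Longrightarrow\
  a_{lk}=a_{ik}+a_{jk}\quad\text{for all }k\neq i,j.
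  \label{J2}
\end{equation}
For $l\in\{i,j\}$ this already follows from \eqref{norm}. Now $\theta=0$ in
every non-zero term of \eqref{Jfull}, and what is left is
\begin{equation}
  J(i,j,k)\eqdef\cyc\Bigl(\sum_{l=1}^Nc_{ij}^l\,m_{lk}
  -[a_{ik}+a_{jk}]\,d_{ij}\,x_k\Bigr)=0 .
  \label{J}
\end{equation}
We have to solve \eqref{norm}, \eqref{J2} and \eqref{J}.

\subsection{arrows and diagrams}
\label{sec:arr}

Denote the term $c_{ij}^tx_t$ by $ij\to t$, and call $t$ its {\em target\/}
and $w\eqdef\e_t-\e_i-\e_j$ its {\em root\/}. The term is {\em resonant\/} of
{\em weight\/} $\lambda\in K$ if
\begin{equation}
  a_t-a_i-a_j=\lambda\,(\e_i-\e_j).
  \label{res}
\end{equation}
The same term written as $ji\to t$ has weight $-\lambda$.

Every non-zero linear term is resonant. For $t\in\{i,j\}$ this is
\eqref{norm}, with $\lambda=0$. For $t\notin\{i,j\}$, the left side of
\eqref{res} is supported on $\{i,j\}$ by \eqref{J2}, and its two entries add
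up to $a_{ti}+a_{tj}=-a_{tt}=0$. Likewise, a constant term is resonant if and
only if $a_{ik}+a_{jk}=0$ for all $k\neq i,j$.

Let $ij\to t$ and $i'j'\to t'$ be resonant, with roots $w,w'$ and weights
$\lambda,\lambda'$. Then
$\sum_{r,s}w_ra_{rs}w'_s=\lambda(w'_i-w'_j)$, and skew-symmetry gives
\begin{equation}
  \lambda\,(w'_i-w'_j)+\lambda'\,(w_{i'}-w_{j'})=0.
  \label{pair}
\end{equation}

A resonant term is {\em neutral\/} if $\lambda=0$. An {\em arrow\/} of the
matrix $a$ is any $ij\to t$ with $t\notin\{i,j\}$ that satisfies \eqref{res}
with $\lambda\neq0$. A {\em diagram\/} is any set $D$ of arrows of $a$, with
$ij\to t$ and $ji\to t$ identified. The diagram of an algebra consists of the
arrows with $c_{ij}^t\neq0$.

The pairs $\{i,j\}$ carrying arrows of $D$ are the {\em edges\/} of a graph.
Let $Q$ be the set of their endpoints and $L\eqdef\{1,\ldots,N\}\setminus Q$.
An arrow is {\em inner\/} if its target is in $Q$, and {\em outer\/}
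otherwise. An edge is {\em isolated\/} if it meets no other edge. It is
{\em solitary\/} if it is isolated and carries only outer arrows.

For two arrows on different edges, \eqref{pair} says the following.
\begin{enumerate}
\item[(R1)] Let the edges $E$ and $E'$ be disjoint. The target of the first
arrow lies in $E'$ if and only if the target of the second lies in $E$. In
that case we call the arrows {\em linked\/}. They can be written, with four
distinct vertices, as
\begin{equation}
  y_1y_3\to y_2,\qquad y_2y_4\to y_3,
  \label{link}
\end{equation}
and then they have the same weight $\lambda$.
\item[(R2)] If $ij\to t$ and $jk\to t'$, $i\neq k$, have weights $\lambda$ and
$\lambda'$, then
\[
  (1+\delta_{t',i})\,\lambda=(1+\delta_{t,k})\,\lambda'.
\]
\end{enumerate}
The pair $\{y_1,y_4\}$ is the {\em chord\/} of \eqref{link}. Adding the two
relations \eqref{res} gives
\begin{equation}
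  a_{y_1}+a_{y_4}=\lambda\,(\e_{y_3}+\e_{y_4}-\e_{y_1}-\e_{y_2}).
  \label{chord}
\end{equation}
Since $\lambda\neq-\lambda$, this vector determines $\lambda$, $y_2$ and
$y_3$. Hence {\em a chord belongs to only one linked pair}.

Next let $\xi$ have entries in $\{0,\pm1\}$ and satisfy
$\sum_r\xi_ra_r=0$. Pairing it with the root of an arrow gives
$\lambda(\xi_i-\xi_j)=0$. By \eqref{H2}, $\xi$ is constant along every edge.
Taking $\xi=\e_i$ and $\xi=\e_i-\e_t$, we find
\begin{equation}
  i\in Q\ \Longrightarrow\ a_i\neq a_t\quad
  \text{for all }t\in\{0,\ldots,N\}\setminus\{i\}.
  \label{rows}
\end{equation}
Now take for $\xi$ the root of a neutral term $ij\to t$. If $t=j$, then
$a_i=0$ and $i\in L$. If $t\notin\{i,j\}$, then $t\notin Q$, because $\xi$ has
at most one positive entry. Moreover, if $i\in Q$, then $i$ and $j$ are each
other's only neighbours. So the neutral terms are of three kinds:
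\begin{equation}
  \begin{aligned}
  &\text{(a)}\quad i,j\in L,\quad t\in L\cup\{0\};\\
  &\text{(b)}\quad i\in L,\quad a_i=0,\quad t=j\in Q;\\
  &\text{(c)}\quad \{i,j\}\text{ is an isolated edge},\quad t\in L\cup\{0\}.
  \end{aligned}
  \label{neutral}
\end{equation}

\section{General Solution}

The solutions are built from the following data.
\begin{enumerate}
\item[(D1)] A skew-symmetric matrix $a$, a diagram $D$ of $a$, and a non-zero
number $c_{ij}^t=-c_{ji}^t$ for each arrow of $D$.
\item[(D2)] A Lie bracket $[\,\cdot\,,\cdot\,]_\g$ on
$\g\eqdef\text{Span}[x_l: l\in L\cup\{0\}]$, graded by $\deg x_l=a_l$ and with
$x_0$ central. For each $i\in Q$, a linear form $\chi_i$ on $\g$ that vanishes
on $x_0$ and on every $x_l$ with $a_l\neq0$.
\item[(D3)] For each solitary edge, an element $\zeta_{ij}=-\zeta_{ji}\in\g$
of degree $a_i+a_j$, possibly zero. For all other pairs $\zeta_{ij}\eqdef0$.
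\end{enumerate}
Put $c_{ij}^t=0$ for $i,j\in Q$ when $ij\to t$ is not in $D$, and define
\begin{equation}
  z_{ij}\eqdef\zeta_{ij}+\sum_{ij\to t\text{ outer}}c_{ij}^tx_t\in\g
  \qquad(i,j\in Q).
\end{equation}
For an arrow $y_{j-1}y_{j+1}\to y_j$ we abbreviate the coefficient to $c_j$.
On the chord of \eqref{link} we define
\begin{equation}
  \kappa_{y_1y_4}=-\kappa_{y_4y_1}\eqdef-\frac{c_2c_3}{[\lambda]},
  \label{kappa}
\end{equation}
and $\kappa_{ij}\eqdef0$ on all other pairs. Reversing the order of
$y_1,\ldots,y_4$ gives the same definition.

\begin{theorem}\label{T1}
Assume \eqref{H2}. The normalised quasi-linear algebras \eqref{Pb} or
\eqref{Ob} correspond one-to-one to the data {\rm(D1)--(D3)} that satisfy, for
all $g,h\in\g$ and distinct $i,j,k\in Q$,
\begin{align}
  \chi_i\bigl([g,h]_\g\bigr)&=0,\label{L0}\\
  \chi_t&=\chi_i+\chi_j\quad\text{for each inner arrow }ij\to t,\label{L3}\\
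  [g,z_{ij}]_\g&=(\chi_i+\chi_j)(g)\,z_{ij},\label{L1}\\
  \chi_k(z_{ij})&=0.\label{L2}
\end{align}
The algebra is given, for $l,l'\in L$ and $i,j\in Q$, by
\begin{equation}
  m_{ll'}=[x_l,x_{l'}]_\g,\qquad m_{li}=\chi_i(x_l)\,x_i,\qquad
  m_{ij}=z_{ij}+\kappa_{ij}+\sum_{t\in Q}c_{ij}^tx_t .
  \label{sol}
\end{equation}
\end{theorem}

The conditions say that the $\chi_i$ are characters of $\g$ and the $z_{ij}$
are weight vectors. They do not involve the coefficients of the inner arrows,
which are therefore free.

For the proof, we show in \S\ref{sec:const} that every solution has the form
\eqref{sol}, provided $\zeta_{ij}$ is allowed for the moment on all isolated
edges. Any expression of that form satisfies \eqref{norm} and \eqref{J2}. It
then remains to evaluate \eqref{J} on it, which is done in \S\ref{sec:Lie} and
\S\ref{sec:QQQ}.

\subsection{constant terms}
\label{sec:const}

The coefficient of $x_k$ in $J(i,j,k)=0$ gives
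\begin{equation}
  [a_{ik}+a_{jk}]\,d_{ij}=\sum_{l=1}^N
  \bigl(c_{ij}^lc_{lk}^k+c_{jk}^lc_{li}^k+c_{ki}^lc_{lj}^k\bigr).
  \label{dk}
\end{equation}
Suppose that $a_{ik}+a_{jk}\neq0$. A non-zero product $c_{ij}^lc_{lk}^k$ would
give $a_l=0$ by \eqref{norm}, and then $a_{ik}+a_{jk}=0$ by \eqref{J2}. So
these products vanish.

Let $c_{jk}^lc_{li}^k\neq0$. By \eqref{norm}, $l=j$ would give $a_k=0$, and
$l=k$ would give $a_i=a_j=0$. Hence $i,j,k,l$ are distinct. By \eqref{pair}
the terms $jk\to l$ and $li\to k$ have a common weight, and the computation
\eqref{chord} shows that this weight is $a_{ik}+a_{jk}\neq0$. So they are
linked arrows with the chord $\{i,j\}$. The third product is the same with $i$
and $j$ exchanged.

If $\{i,j\}$ is not a chord, we conclude that $d_{ij}$ is zero or resonant.
If it is the chord of \eqref{link}, take $(i,j,k)=(y_1,y_4,y_3)$. The linked
pair is unique, so \eqref{dk} becomes $[\lambda]\,d_{y_1y_4}=-c_2c_3$, which
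is \eqref{kappa}.

Thus every non-zero term is an arrow, a chord constant, or one of the neutral
terms \eqref{neutral}. Those of kind (a) define a graded antisymmetric bracket
on $\g$. Those of kind (b) define the $\chi_i$, and those of kind (c) define
the $\zeta_{ij}$. This gives the form \eqref{sol}.

\subsection{triples meeting the Lie part}
\label{sec:Lie}

If one of the three indices is in $L$, the last term of \eqref{J} vanishes.
For a resonant constant this holds by definition. For a chord constant it
holds because \eqref{chord} is supported in $Q$.

For three indices in $L$, \eqref{J} is therefore the Jacobi identity of $\g$.
For $l,l'\in L$ and $i\in Q$ we obtain
$J(l,l',i)=\chi_i([x_l,x_{l'}]_\g)\,x_i$, which gives \eqref{L0}. For
$l\in L$ and $i,j\in Q$ we obtain
\begin{equation}
  J(i,j,l)=(\chi_i+\chi_j)(x_l)\,m_{ij}-[x_l,z_{ij}]_\g
  -\sum_{t\in Q}c_{ij}^t\,\chi_t(x_l)\,x_t .
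\end{equation}
The components along the $x_t$, $t\in Q$, give \eqref{L3}. Applied to the two
arrows \eqref{link}, this yields $\chi_{y_1}+\chi_{y_4}=0$. So $\kappa_{ij}$
drops out of the component in $\g$, which becomes \eqref{L1}.

\subsection{triples in the diagram}
\label{sec:QQQ}

For distinct $i,j,k\in Q$ we have
\begin{equation}
  J(i,j,k)=\cyc\Bigl(\bigl(\chi_k(z_{ij})-[a_{ik}+a_{jk}]\kappa_{ij}\bigr)x_k
  +\sum_{l\in Q\setminus\{k\}}c_{ij}^l
  \bigl(z_{lk}+\kappa_{lk}+\sum_{p\in Q}c_{lk}^px_p\bigr)\Bigr).
  \label{JQ}
\end{equation}

Consider first the components along the $x_p$, $p\in Q$. By (R1), a non-zero
product $c_{ij}^lc_{lk}^p$ comes from a linked pair and has $p\in\{i,j\}$. So
only $x_i$, $x_j$, $x_k$ occur, and the coefficient of $x_k$ is
\begin{equation}
  \chi_k(z_{ij})-[a_{ik}+a_{jk}]\kappa_{ij}
  +\sum_{l\in Q}\bigl(c_{jk}^lc_{li}^k+c_{ki}^lc_{lj}^k\bigr).
\end{equation}
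The last two terms vanish unless $\{i,j\}$ is a chord $\{y_1,y_4\}$ and
$k\in\{y_2,y_3\}$. For $(i,j,k)=(y_1,y_4,y_2)$ they are
$[\lambda]\kappa_{y_1y_4}+c_2c_3=0$, and for $k=y_3$ they are the negative of
this. Hence these components vanish if and only if \eqref{L2} holds.

We next show that
\begin{equation}
  \cyc\sum_{l\in Q}c_{ij}^l\,\kappa_{lk}=0 .
  \label{cancel}
\end{equation}
In a non-zero term, $(l,k)=(y_1,y_4)$ is the chord of a linked pair
\eqref{link}, and $ij\to y_1$ is an arrow with $y_4\notin\{i,j\}$.

Suppose that this arrow is $y_3p\to y_1$, of weight $\mu$. If $p\neq y_2$,
(R1) for it and $y_2y_4\to y_3$ forces $y_1\in\{y_2,y_4\}$, which is false.
If $p=y_2$, (R2) with the two arrows \eqref{link} gives $2\lambda=2\mu$ and
$2\mu=\lambda$, so that $\lambda=0$, which is also false.

Thus $\{i,j\}$ is disjoint from $\{y_1,y_3\}$, and by (R1) the arrow is
$y_0y_2\to y_1$ with weight $\lambda$. Each non-zero term therefore
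determines, up to reversal, a string of three consecutively linked arrows with
$\{i,j,k\}=\{y_0,y_2,y_4\}$. Each such string contributes exactly two terms.
For the ordering $(y_0,y_2,y_4)$ they are
\[
  c_1\kappa_{y_1y_4}+c_3\kappa_{y_3y_0}
  =-\frac{c_1c_2c_3}{[\lambda]}+\frac{c_3c_1c_2}{[\lambda]}=0 .
\]
This proves \eqref{cancel}.

The component of \eqref{JQ} in $\g$ is now
$\cyc\sum_lc_{ij}^lz_{lk}$. In a non-zero term, the edge $\{l,k\}$ is disjoint
from $\{i,j\}$ and contains the target $l$. By (R1) all its arrows are inner.
So $z_{lk}=\zeta_{lk}$ and the edge is not solitary. Hence this component
vanishes for the data (D3).

Conversely, let $\zeta_{lk}\neq0$ on an isolated edge that carries an inner
arrow. The target of that arrow lies on an edge $\{i,j\}$ disjoint from
$\{l,k\}$. By (R1) there is an arrow $ij\to l$, after exchanging $l$ and $k$
if necessary. Since $l$ is the only neighbour of $k$, the component of
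$J(i,j,k)$ in $\g$ is $c_{ij}^l\zeta_{lk}\neq0$. So $\zeta$ must be confined
to the solitary edges. This completes the proof of Theorem \ref{T1}.

\section{Shapes of the Diagrams}

For a given $a$, the arrows are read off from \eqref{res}. We now determine
which diagrams can arise at all. In this section we assume that
\begin{equation}
  K\text{ has no element of order }2,\ 3\text{ or }5,
  \label{H235}
\end{equation}
which is again automatic in the Poisson case. Of the outer arrows on an edge
we record only the weights, not the targets.

The {\em blocks\/} $O$, $A$, $S_n$, $C_n$, $M$, $X_1$, $X_2$, $X_3$ are the
diagrams listed in Appendix \ref{app:list}. A {\em port\/} of a block is a
vertex that lies on exactly one of its edges and is not a target. A block has
at most two ports. Two ports may be {\em glued\/} if all the arrows on their
two edges, directed so as to pass through the common vertex, have the same
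weight. Gluing produces chains and rings of blocks, a single block being a
chain. We allow a ring of one block only for $S_n$ with $n\ge5$ and for $X_2$.
A ring made only of blocks $O$ must have at least three members.

We call two cases {\em exceptional\/}. The first is $C_n$ with $6\mid n$. The
second is a ring made only of blocks $M$ and $S_n$ with $n\equiv1\bmod3$, in
which the total number of vertices is divisible by $6$.

\begin{theorem}\label{T2}
Assume \eqref{H235}. Every diagram is a disjoint union of non-exceptional
chains and rings of blocks. Conversely, every such union with complex weights
is the diagram of a quasi-linear Poisson algebra. If the weights are real, it
is also the diagram of a quasi-linear operator algebra.
\end{theorem}

\subsection{local rules}

Call an inner arrow $uv\to t$ {\em short\/} if every neighbour of $t$ is in
$\{u,v\}$. By (R1), an inner arrow is either short or linked to another arrow,
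and not both. Also by (R1), if one arrow on an edge is linked, then all the
arrows on that edge are linked; we then call the edge linked.

\medskip\noindent
(F1) {\em At most two edges meet at a vertex.}
Suppose that $vv_r\to t_r$, $r=1,2,3$, lie on different edges and have weights
$\lambda_r$. With $p_{rs}=1+\delta_{t_r,v_s}$, (R2) reads
$p_{sr}\lambda_r+p_{rs}\lambda_s=0$. Hence
$(p_{21}p_{32}p_{13}+p_{12}p_{23}p_{31})\lambda_1=0$. At most three of the six
factors equal $2$, so this integer is one of $2,3,4,5,6,9$. This contradicts
\eqref{H235}.

\medskip\noindent
(F2) {\em An inner arrow $ij\to t$ of weight $\lambda$ is the only arrow of
weight $\lambda$ with first vertex $i$, and the only one with second vertex
$j$.}
Another one on the same edge would have a target $t'$ with $a_{t'}=a_t$,
contrary to \eqref{rows}. For one on a different edge, (R2) gives
$(p+p')\lambda=0$ with $p,p'\in\{1,2\}$.

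\medskip\noindent
(F3) {\em If $ij\to t_1$ and $ij\to t_2$ have opposite weights, the edge
$\{i,j\}$ is isolated.}
Apply (R2) to each of them and an adjacent arrow of weight $\mu$. Adding the
two relations gives $(p+p')\mu=0$ with $p,p'\in\{1,2\}$.

\medskip\noindent
(F4) {\em An edge carries at most one short arrow.}
Let $uv\to t$ and $uv\to t'$ be short, with weights $\alpha$ and $\alpha'$.
By (F1) we may assume that $t$ is adjacent to $v$ only and $t'$ to $u$ only.
Comparing both with an arrow on $\{v,t\}$ by (R2) gives $\alpha=2\alpha'$.
The edge $\{t',u\}$ gives $\alpha'=2\alpha$ in the same way. So $3\alpha=0$,
which is excluded.

\subsection{linked arrows}
\label{sec:linked}

\begin{lemma}
Let \eqref{link} be a linked pair of weight $\lambda$. An arrow on an edge
through $y_2$, other than $y_2y_4\to y_3$, is one of the following:
\begin{enumerate}
\item[\rm(i)] an arrow $y_0y_2\to y_1$ of weight $\lambda$, linked to
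$y_1y_3\to y_2$ (here $y_0=y_4$ is allowed);
\item[\rm(ii)] an outer arrow $y_3y_2\to t$ of weight $\mu$, with
$2\mu=\lambda$.
\end{enumerate}
The two cases do not occur together. The mirror statement holds at $y_3$.
\end{lemma}

\begin{proof}
If the edge is disjoint from $\{y_1,y_3\}$, the target is $y_1$ or $y_3$ by
(R1). The first case is (i). In the second, the arrow has first vertex $y_2$
and weight $\lambda$, so it is $y_2y_4\to y_3$ by (F2).

For an arrow $y_1y_2\to t$ of weight $\mu$, (R2) gives
$\mu=(1+\delta_{t,y_4})\lambda$ and $2\mu=-(1+\delta_{t,y_3})\lambda$. Then
$3\lambda$, $4\lambda$ or $5\lambda$ vanishes. So $\{y_1,y_2\}$ is never an
edge.

For an arrow $y_3y_2\to t$ of weight $\mu$, (R2) gives
$2\mu=(1+\delta_{t,y_1})\lambda=(1+\delta_{t,y_4})\lambda$. Hence
$t\neq y_1,y_4$ and $2\mu=\lambda$. Suppose that $t$ lies on an edge $E$. By
(F1), $E$ is disjoint from $\{y_2,y_3\}$. By (R1) it carries an arrow with
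target $y_3$ or $y_2$, and by symmetry we may take $y_3$. If $E$ were disjoint
from $\{y_1,y_3\}$, (R1) would give $y_2\in E$. So $E=\{y_1,t\}$. But then
$y_1t\to y_3$, $y_3y_2\to t$ is a linked pair whose first two vertices
$y_1,y_3$ form an edge, and we have just excluded this. Thus the arrow is
outer.

If (i) and (ii) both occur, (F1) gives $y_0=y_4$. Then $\{y_2,y_4\}$ is
isolated by (F3), contradicting (ii).
\end{proof}

By (F2), a directed linked arrow has at most one successor and one predecessor
in the sense of \eqref{link}. So it lies in a unique maximal string, which we
call a {\em strip\/}:
\begin{equation}
  w_j:\quad y_{j-1}y_{j+1}\to y_j,\qquad\text{all of weight }\lambda .
\end{equation}
Its targets are called {\em interior\/} vertices.

If the strip is periodic with least period $n$, the vertices $y_1,\ldots,y_n$
are distinct by (F2), and $n\ge4$. By the Lemma no other arrow touches them.
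This is the block $C_n$.

Otherwise the strip consists of distinct arrows $w_2,\ldots,w_{n-1}$, with
$n\ge4$. By (F2), a coincidence $y_j=y_k$ with $j<k$ requires $j\le2$ and
$k\ge n-1$. If $j=2$, then $w_{k-1}$ is an inner arrow of weight $\lambda$
with second vertex $y_2$. The Lemma makes it a predecessor of $w_2$, contrary
to maximality. Symmetrically $k\neq n-1$. So the only possible coincidence is
$y_1=y_n$, with $n\ge5$. This is the block $S_n$, possibly closed into a ring.

By the Lemma, the only further arrows at interior vertices are those of
case (ii). They exclude both a predecessor and a successor of the linked pair,
so they require $n=4$. This is the block $M$. In particular, {\em no short
arrow lies on an edge through an interior vertex}.

\subsection{short arrows}
\label{sec:short}

Let $uv\to t$ be short and put $T=\{u,v,t\}$. At least two edges lie inside
$T$.

Suppose first that none of them is linked. Then their inner arrows are short.
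The target of a short arrow is a neighbour of one of its endpoints. For an
edge through $t$, (F1) then puts the target in $T$. For $\{u,v\}$ the same
holds by (F4). Direct the edges cyclically around $T$. By (R2), the short
arrows have a common weight, and this is twice the weight of every outer arrow
on these edges. This is the block $A$.

Suppose next that one of them is linked. It is not $\{u,v\}$, so we may take
it to be $\{v,t\}$. Neither $u$ nor $v$ is an interior vertex. Hence, after
reversing the strip if necessary, $v=y_1$ and $t=y_3$. By (R2), the arrow
$uy_1\to y_3$ has weight $2\lambda$, and any outer arrows on the same edge
have weight $\lambda$.

If $n\ge5$, then $y_5$ is a neighbour of $t$, so $y_5\in\{u,y_1\}$. The case
$y_5=y_1$ contradicts (F3). Thus $y_5=u$ is not interior, and $n=5$. This is
the block $X_3$.

If $n=4$, then $\{y_2,y_3\}$ is not an edge, since $u\neq y_2$. Also
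$u\neq y_4$, for otherwise (R2) at $y_4$ would give $\lambda=2\lambda$. So $u$
is outside the strip. The same can happen at the other end. We obtain the
blocks $X_1$ and $X_2$.

\subsection{gluing and existence}
\label{sec:glue}

Each block found above contains all the arrows on its edges and all the edges
through its inner targets. Different blocks have no edge in common. Indeed, a
linked edge or the extra edge of $M$ determines its strip, and an edge with a
short arrow determines $T$ by (F4). An edge through the target of a short
arrow meets only edges inside $T$.

The edges not yet used carry only outer arrows, and they are the blocks $O$.
By (F1), a vertex shared by two blocks is a port of both, and there (R2) is
the gluing rule. So every diagram is a union of chains and rings.

Conversely, take such a union. For each edge and each weight of an outer arrow
on it, introduce a new vertex as the target. The relation \eqref{pair} holds
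for any two of the arrows, for the following reasons.
\begin{itemize}
\item For two arrows on the same edge it is trivial.
\item In a strip, the entry of the root of $w_k$ at $y_j$ is an even function
of $j-k$. So the difference of its entries at $y_{j-1}$ and $y_{j+1}$ is odd
in $j-k$, which is \eqref{pair}.
\item In $A$, $M$ and the $X_r$, the remaining pairs either are disjoint and
contain no target of each other, or satisfy (R2) by the choice of weights.
\item Between blocks, it is the gluing rule, since ports are not targets.
\end{itemize}

Suppose that the roots are linearly independent, and complete them to a basis
of $\mathbb{Q}^N$. Put $a(w,\xi)=\lambda(\xi_i-\xi_j)$ for the root $w$ of
each arrow $ij\to t$ of weight $\lambda$, and let $a$ vanish between the added
basis vectors. By \eqref{pair} this defines a skew-symmetric form, and it
satisfies \eqref{res}. An abelian $\g$ with $\chi_i=0$ and $\zeta_{ij}=0$
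completes the data of Theorem \ref{T1}. For real weights $a$ is real, so
\eqref{H2} holds in the operator case too.

It remains to examine linear relations among the roots. Outer roots cannot
take part, since each has its own target. Write $\nu_j$ for the coefficient of
$w_j$, and $\sigma,\sigma'$ for those of the short arrows in $X_r$. We look at
the entries at the vertices that are not ports.

In $A$, a single short arrow is detected at its target. Two or three short
arrows leave no port and have independent roots. In the blocks $X_r$ the
entries give
\begin{align*}
  X_1:&\quad \nu_2+\sigma=0,\quad \nu_2=\nu_3,\quad \nu_3-\nu_2+\sigma=0,\\
  X_2:&\quad \sigma=-\nu_2,\quad \sigma'=-\nu_3,\quad \nu_3=2\nu_2,\quad
  \nu_2=2\nu_3,\\
  X_3:&\quad \nu_2=\nu_3=\nu_4,\quad \sigma=-\nu_2,\quad \sigma=\nu_2 .
\end{align*}
In all these cases the coefficients vanish.

In the other strips the interior vertices give $\nu_j=\nu_{j-1}+\nu_{j+1}$.
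The non-zero solutions of this recursion have least period $6$. So $C_n$ has a
relation exactly when $6\mid n$. For $S_n$ and $M$ we need $\nu_1=\nu_n=0$.
A non-zero solution requires $n=3k+1$. It is a multiple of
$(0,1,1,0,-1,-1,\ldots)$, and the corresponding sum of roots is
$-\e_{y_1}+(-1)^k\e_{y_n}$. Such sums cancel exactly when the strips form a
ring in which the numbers $k$ have an even sum. Thus the roots are independent
unless some component is exceptional.

In an exceptional component, number the vertices cyclically along the strips.
All the strips have the same weight $\lambda$, and the roots satisfy the
relation with the periodic coefficients $\nu=(0,1,1,0,-1,-1,\ldots)$. Then
\eqref{res} would give
$\lambda\sum_j\nu_j(\e_{y_{j-1}}-\e_{y_{j+1}})=0$. At a vertex $y_j$ with
$\nu_j=0$, this says $2\lambda=0$. So exceptional components never occur, and
Theorem \ref{T2} is proved.

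\section{Examples and Heisenberg Solutions}

\subsection{examples}

The empty diagram gives the twists of graded Lie algebras, as in the theory of
colour Lie algebras \cite{Sch}. Chains and odd rings of blocks $O$ with
constant targets give the algebras of \cite{FJ}. The block $A$ with three
short arrows and constant outer arrows is the Askey-Wilson algebra. The roots
of $S_n$ are those which \cite{LM} attaches to an alternating word in the two
simple reflections of type $A_2$.

For $C_n$ with $L=\emptyset$ and $6\nmid n$, the roots form a basis, so $a$ is
unique. With indices modulo $n$, solving \eqref{res} gives
\begin{equation}
  a_{j,j+r}=\lambda\,\frac{\sin\frac{\pi}{6}(2r-n)}{\sin\frac{\pi}{6}n}
  \qquad(0<r<n).
\end{equation}
For $n\ge7$ the only non-zero $m_{ij}$, up to antisymmetry, are
\begin{equation}
  m_{j-1,j+1}=c_jx_j,\qquad m_{j-1,j+2}=-\frac{c_jc_{j+1}}{[\lambda]},
\end{equation}
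with arbitrary $c_j$. For $n=4,5$ some of these pairs coincide and the terms
add. With $\lambda=c_j=1$ the Poisson brackets are
\begin{alignat*}{3}
  n=4:&\quad&\{x_j,x_{j+1}\}&=1-x_jx_{j+1},\qquad&
  \{x_j,x_{j+2}\}&=x_{j+1}-x_{j+3},\\
  n=5:&\quad&\{x_j,x_{j+1}\}&=-2x_jx_{j+1},\qquad&
  \{x_j,x_{j+2}\}&=1+x_{j+1}-x_jx_{j+2}.
\end{alignat*}
We do not claim that these individual examples are new.

\subsection{frequencies}

Take $H=x_k$ as the Hamiltonian. For $i\neq k$ we have
\begin{equation}
  \{x_i,H\}=a_{ik}Hx_i+m_{ik},\qquad\text{or}\qquad
  x_iH-Hx_i=(e^{2a_{ik}}-1)Hx_i+e^{a_{ik}}m_{ik}.
\end{equation}
The matrix of this linear system is $H\Lambda+B$. Here $\Lambda$ is diagonal,
and $B_{is}$ is a non-zero multiple of $c_{ik}^s$ for $s\neq0,k$. We call its
eigenvalues the {\em frequencies}.

\begin{corollary}
Assume \eqref{H235}. All frequencies are affine functions of $H$, unless $k$
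is the common endpoint of two short arrows $ik\to j$, $kj\to i$ in a block
$A$. In that case exactly two frequencies are not affine. With
$\lambda=a_{ik}$, $c=c_{ik}^j$ and $c'=c_{kj}^i$, they solve
\[
  \omega^2=\lambda^2H^2-cc'\quad(\text{Poisson}),\qquad
  \omega^2=[\lambda]^2H\omega+[\lambda]^2H^2-cc'\quad(\text{operator}).
\]
\end{corollary}

\begin{proof}
Let $k\in L$. A non-zero $B_{is}$ comes from a neutral term, so
$a_s=a_i+a_k$ and $a_{sk}=a_{ik}$. Hence $B$ commutes with $\Lambda$, and the
frequencies are affine.

Let $k\in Q$. By \eqref{sol}, the row $i$ of $B$ vanishes unless $i$ is one of
the at most two neighbours of $k$. So the matrix can be permuted to triangular
form, unless the neighbours $i,j$ carry arrows $ik\to j$ and $kj\to i$. In the
list of blocks this happens only in $A$. Then \eqref{J2} gives
$a_{ik}=a_{kj}=\lambda\neq0$, and the $2\times2$ submatrix on $i,j$ has the
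stated characteristic equation. Its discriminant is not a square, since
$cc'\neq0$ and $[2\lambda]\neq0$. The other frequencies are diagonal entries.
\end{proof}

\section{Summary and Recipe}

We have determined all quasi-linear Poisson algebras with finitely many
generators. Up to a translation of the generators, each of them is obtained by
the following steps.
\begin{enumerate}
\item[(1)] Glue blocks from Appendix \ref{app:list} into chains and rings,
avoiding the exceptional ones.
\item[(2)] Add further generators $x_l$, $l\in L$, and assign targets in
$L\cup\{0\}$ to the outer arrows. Choose a skew-symmetric solution $a$ of the
linear equations \eqref{res}. One always exists when the outer targets are
distinct elements of $L$.
\item[(3)] Choose the coefficients of the arrows, a graded Lie bracket on
$\g$, the characters $\chi_i$ and the elements $\zeta_{ij}$, subject to
\eqref{L0}--\eqref{L2}.
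\item[(4)] Add the constants \eqref{kappa} on the chords and form \eqref{sol}.
\end{enumerate}

The same steps give all quasi-linear operator algebras with a PBW basis for
which the group $G$ has no element of order $2$, $3$ or $5$. Theorem \ref{T1}
still applies when $G$ has elements of order $3$ or $5$, but we have not
listed the diagrams in that case. The case $-1\in G$ is not covered. It is
different in nature, since arbitrary graphs then occur \cite{FJ}. Nor have we
considered the algebras with extension of \cite{VZ}, in which only some of the
generators can serve as Hamiltonians.

\appendix
\section{List of Blocks}
\label{app:list}

Differently named vertices of a block are distinct, and $\lambda\neq0$.

\begin{description}
\item[$O$:] One edge with outer arrows only, of any weights. Both vertices are
ports.

\item[$A$:] Three vertices. For each cyclic permutation $(i,j,k)$ of them, the
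pair $ij$ may carry the short arrow $ij\to k$ of weight $2\lambda$, outer
arrows of weight $\lambda$, both, or neither. There is at least one short
arrow and there are at least two edges. There is at most one port.

\item[$S_n$, $n\ge4$:] The arrows $y_{j-1}y_{j+1}\to y_j$, $2\le j\le n-1$, of
weight $\lambda$. The ports are $y_1$ and $y_n$.

\item[$C_n$, $n\ge4$:] The same arrows for all $j\in\mathbb{Z}/n\mathbb{Z}$.
There is no port.

\item[$M$:] $S_4$ with weight $2\lambda$, and outer arrows of weight $\lambda$
on $y_3y_2$. The ports are $y_1$ and $y_4$.

\item[$X_1$:] $S_4$ with weight $\lambda$, and the short arrow $uy_1\to y_3$
of weight $2\lambda$. The ports are $u$ and $y_4$.

\item[$X_2$:] $X_1$ and the short arrow $y_4u'\to y_2$ of weight $2\lambda$.
The ports are $u$ and $u'$.

\item[$X_3$:] $S_5$ with weight $\lambda$, and the short arrow $y_5y_1\to y_3$
of weight $2\lambda$. There is no port.
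\end{description}
In $X_1$, $X_2$ and $X_3$, each edge with a short arrow may also carry outer
arrows of weight $\lambda$, in the same direction. By the gluing rule, a port
on such an edge cannot then be glued.

\section{Operator Relations}
\label{app:op}

Let $\mathcal{A}$ be an associative algebra generated by $x_1,\ldots,x_N$, and
let $\mathcal{A}_d$ be the span of the words of length at most $d$. By a PBW
basis we mean that, for every ordering of the generators and every $d$, the
ordered monomials of degree at most $d$ are a basis of $\mathcal{A}_d$.
Following \cite{VZ}, $\mathcal{A}$ is quasi-linear if
\begin{equation}
  x_jx_k-x_kx_j=\sum_{s\neq j}F_{jks}(x_j)\,x_s+\Phi_{jk}(x_j)
  \qquad(j\neq k),
\end{equation}
where we take $F_{jks}$ and $\Phi_{jk}$ to be polynomials.

Order the generators with $x_j$ first. Then the right side is a combination of
ordered monomials, so it has degree at most two. Hence
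$x_kx_j\equiv\sum_s\beta_sx_jx_s$ modulo $\mathcal{A}_1$. In the same way,
$x_jx_k$ is congruent to a combination of the $x_kx_s$. Now order with $x_k$
first and $x_j$ second. The $x_jx_s$ with $s\neq k$ are ordered monomials that
do not begin with $x_k$. Therefore $\beta_s=0$ for $s\neq k$, and
\begin{equation}
  x_ix_j-q_{ij}x_jx_i\in\mathcal{A}_1,\qquad q_{ij}q_{ji}=1.
  \label{biq}
\end{equation}
These are the bi-quadratic algebras of \cite{Ba}. For such relations, the PBW
property for one ordering implies it for all, since it says that the
associated graded algebra is quantum affine space.

Suppose that $-1\notin G$. Then $G$ is the product of a free abelian group and
a finite group of odd order. The finite factor, together with square roots of
a basis of the free factor, generates a group which squaring maps
isomorphically onto $G$. Let $e^{a_{ij}}$ be the preimage of $q_{ij}$. Then
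$K\cong G$, and \eqref{biq} takes the form \eqref{Ob}.

In the free algebra put
\[
  R_{ij}\eqdef e^{-a_{ij}}x_ix_j-e^{a_{ij}}x_jx_i,\qquad
  x_i\circ x_j\eqdef\tfrac12\bigl(e^{-a_{ij}}x_ix_j+e^{a_{ij}}x_jx_i\bigr),
\]
and $b=a_{ik}+a_{jk}$. Comparing the coefficients of the six words gives
$\cyc(e^{-b}R_{ij}x_k-e^{b}x_kR_{ij})=0$. So the overlap ambiguity of the
relations \eqref{Ob} on three distinct generators is, up to a non-zero factor,
\[
  \Omega_{ijk}=\cyc\bigl(e^{-b}m_{ij}x_k-e^{b}x_km_{ij}\bigr).
\]
Bergman's diamond lemma \cite{Bg} states that the ordered monomials form a
basis if and only if all overlap ambiguities are resolvable. Since
$\Omega_{ijk}$ has degree at most two, this means that it vanishes modulo the
span of the $R_{ll'}-m_{ll'}$. With $\theta=a_{lk}-b$ we have
\[
  e^{-b}x_lx_k-e^{b}x_kx_l=[\theta]\,x_l\circ x_k+\cosh\theta\;R_{lk},
\]
and the constant $d_{ij}$ contributes $-[b]\,d_{ij}x_k$. The elements $1$,
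$x_l$ and $x_l\circ x_k$ ($l\le k$) are linearly independent modulo that span.
Replacing $R_{lk}$ by $m_{lk}$ gives \eqref{Jfull}.

\end{document}
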